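\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{prop-def}[theorem]{Proposition-Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ttt}{\mathbb{T}}
\newcommand{\gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
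\newcommand{\pgn}{\mathcal{P}^{\times}_{g,n}}
\newcommand{\kb}{\bar\kappa}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}

\begin{document}

\title[Special and Weakly Special Subvarieties]{On Special and Weakly Special Subvarieties of Mixed Shimura Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gu and Huang proved that the special subvarieties of the universal semi-abelian scheme are the subvarieties of Ribet type over a special base. We give equations, relative to the pure part, for all special and all weakly special subvarieties of an arbitrary mixed Shimura variety.

We then characterize these subvarieties intrinsically. Over a special base, the special ones have a finite orbit under the natural dilations, and the weakly special ones have an orbit of bounded degree. In this form the classification holds in every characteristic, with an optimal gap. Over $\CC$ we also give a birational characterization, and we determine the growth of the degree for every subvariety.
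\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Historical Contexts and Motivations}

A mixed Shimura variety is fibered over a pure one. This article is concerned with the following problem.

\begin{question}
Let $Z$ be an irreducible subvariety of a mixed Shimura variety, dominating a special (resp.\ weakly special) subvariety of the pure part. Can one tell from the algebraic geometry of $Z$ whether it is special (resp.\ weakly special)?
\end{question}

Both notions are defined by group theory \cite{Pi05}. Special subvarieties are the exceptional loci in the Andr\'e--Oort and Zilber--Pink conjectures, and weakly special subvarieties play that role in functional transcendence. To apply such statements to a concrete family, one needs to know what these loci look like.

For the universal abelian variety the answer is due to Gao \cite[Proposition 1.1]{Ga17b}: one finds abelian subschemes, translated by torsion sections and, in the weakly special case, by constant sections. In the presence of a torus there are further examples, the Ribet sections of Bertrand and Edixhoven \cite{BE20}. Gu and Huang generalized them to \emph{subvarieties of Ribet type}, and proved that these account for all special subvarieties of the universal semi-abelian scheme $\pgn$ \cite[Theorem 1.4]{GH}. They note that this essentially covers the mixed Shimura varieties whose pure part is of Hodge type \cite[Remark 1.5]{GH}. The underlying group theory had been studied in \cite{Lo14} and, for Mumford--Tate groups of $1$-motives, in \cite{Be02,Jo14}.

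The work of Gu and Huang has since entered Nguyen-Dang's relative Manin--Mumford theorem \cite{ND26} and the work of Dill and Ottolini on the Zilber--Pink conjecture \cite{DO26}. The latter also requires weakly special subvarieties of $\pgn$, and \cite[Proposition 6.4]{DO26} describes their fibers over the space of extension classes. We know of no earlier classification of them.

\subsection{Main Results}

Every connected mixed Shimura variety has a finite Shimura cover which is \textbf{split} in the sense of Subsection~\ref{subsec_review}, and it suffices to classify the (weakly) special subvarieties of this cover. A split mixed Shimura variety is a tower
\[
 \Pi:\ M\stackrel{\pi}{\longrightarrow}\calA\longrightarrow S ,
\]
where $S$ is pure, $\calA$ is an abelian scheme, and $M$ is a torsor under a torus $\ttt=\gm^{n}$. There is a section $\epsilon:S\to M$ above the zero section. Each character $\chi$ of $\ttt$ gives a symmetric rigidified line bundle $L_\chi$ on $\calA$, hence a homomorphism $\phi_\chi:\calA\to\calA^\vee$. For $m\geq1$ there is a \textbf{dilation} $[m]:M\to M$, which lifts multiplication by $m$ on $\calA$ and acts by $t\mapsto t^{m^2}$ on $\ttt$.

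\begin{definition}[Definition~\ref{def_datum}]
Let $T\to S$ be a quasi-finite morphism from a smooth variety. A \textbf{Ribet datum} over $T$ consists of an abelian subscheme $\iota:\calB\hookrightarrow\calA_T$, a subtorus $\ttt'\subseteq\ttt$ and a constant section $c$ of $M_T$ such that
\[
 \iota^\vee\phi_\chi\iota=0\qquad\text{and}\qquad\iota^\vee\phi_\chi(\pi c)=0
\]
for every character $\chi$ trivial on $\ttt'$.
\end{definition}

Constant sections are those coming from a constant torsor over a constant abelian variety (Definition~\ref{def_constant}). The two conditions trivialize $L_\chi^{\otimes2}$ on $\calB+\pi c$, and the trivializations through $c$ cut out a closed subset $R(\calB,\ttt',c)$ of $M_T$. A subvariety of $M$ is \textbf{of weak Ribet type} if it is the closure of the image of a component of some $[m]^{-1}R(\calB,\ttt',c)$. It is \textbf{of Ribet type} if one can take $c=\epsilon$.

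\begin{theorem}[Theorems~\ref{thm_if} and~\ref{thm_onlyif}]\label{thm_A}
Let $M$ be any split mixed Shimura variety and let $Z\subseteq M$ be an irreducible closed subvariety.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $Z$ is special if and only if $\overline{\Pi(Z)}$ is special and $Z$ is of Ribet type.
\item $Z$ is weakly special if and only if $\overline{\Pi(Z)}$ is weakly special and $Z$ is of weak Ribet type.
\end{enumerate}
In both cases one can take $T$ finite over $S$, so that no closure is needed.
\end{theorem}

For $M=\pgn$ the first condition in the definition is the Ribet property of \cite{GH} (Example~\ref{ex_poincare}). Part (1) is then the theorem of Gu and Huang, with preimages under dilations in place of their torsion translates. Part (2) goes beyond their theorem already for the Poincar\'e torsor. There is no hypothesis on the pure part.

\subsection{Dilations and Arbitrary Characteristic}

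The definitions above make sense for any \emph{symmetric torsor} $E\to\calA\to S$ (Definition~\ref{def_torsor}) over an algebraically closed field of characteristic exponent $p$. Fix a projective embedding of $E$, and write $m'$ for the prime-to-$p$ part of $m$. Thus $p=1$ and $m'=m$ in characteristic zero.

\begin{theorem}[Theorem~\ref{thm_gap}]\label{thm_B}
Let $Z\subseteq E$ be an irreducible closed subvariety.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $Z$ is of weak Ribet type, then $\deg[m]Z$ is bounded. Otherwise there is $\gamma>0$ with $\deg[m]Z\geq\gamma\,m'^{\,2}$ for all $m$.
\item Suppose that $m$ is not a power of $p$. Then $Z$ is of Ribet type if and only if the set $\{[m^j]Z:j\geq0\}$ is finite.
\end{enumerate}
\end{theorem}

So a subvariety of a split mixed Shimura variety is special exactly when it dominates a special base and is preperiodic under $[2]$. The theorem is sharp. The exponent $2$ is attained by a curve of genus two in its Jacobian. In positive characteristic the line $x+y=1$ in $\gm^2$ is fixed by $[p]$, so neither restriction involving $p$ can be removed. For semi-abelian varieties under multiplication maps, statements of this kind are classical; see \cite{Hi88,PR04}.

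\subsection{The Logarithmic Kodaira Dimension}

We return to a split mixed Shimura variety $M$, and write $\kb$ for the logarithmic Kodaira dimension. An \emph{arithmetic base} is a locally symmetric variety which is finite over a weakly special subvariety of $S$, as in Definition~\ref{def_base}.

\begin{theorem}[Theorems~\ref{thm_iitaka} and~\ref{thm_rigid}]\label{thm_C}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every irreducible closed $Z\subseteq M$ satisfies $\kb(Z)\geq\dim\Pi(Z)$, and the very general fibers of its logarithmic Iitaka fibration are weakly special.
\item Let $T$ be an arithmetic base with $H^1(T,\QQ)=0$. Let $Z\subseteq M_T$ be an irreducible closed subvariety which surjects onto $T$ with irreducible general fiber. Then the image of $Z$ in $M$ is weakly special if and only if $\kb(Z)=\dim T$.
\end{enumerate}
\end{theorem}

Part (2) applies, for instance, over the Siegel modular varieties of genus $g\geq2$. The hypothesis on $H^1$ is necessary (Remark~\ref{rem_sharp}).

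Finally, over $\CC$ the dichotomy of Theorem~\ref{thm_B} can be refined to a formula. Let $Q$ be the generic Mumford--Tate group of $Z$. For a connected normal subgroup $N$ of $Q$, let $d_N$ be the dimension of the image of $Z$ in the quotient by $N$, and let $r_N$ be the relative dimension of the $N$-orbits over their images in $S$.

\begin{theorem}[Theorem~\ref{thm_growth}]\label{thm_D}
For every irreducible closed $Z\subseteq M$ one has $\deg[m]Z\asymp m^{2\delta(Z)}$, where
\[
 \delta(Z)=\kb(Z)-\dim Z+\min_N\,(d_N+r_N).
\]
\end{theorem}

The minimum is the analogue of Gao's formula for the generic rank of the Betti map \cite{Ga20}, and we use his Ax--Schanuel argument. For Betti ranks in semi-abelian schemes, see \cite{ND26}.

\begin{remark}
As in \cite{GH}, the classification is relative to the pure part. It has no counterpart for arbitrary mixed period spaces. Indeed, let $H$ be a Hodge structure of rank two and type $\{(1,-2),(-2,1)\}$. Its intermediate Jacobian is an elliptic curve $C$, and the extensions of $\ZZ$ by $H\oplus H_1(C)$ are parametrized by $C\times C$. The diagonal is an abelian subvariety, but it is not special, because there is no nonzero morphism $H\to H_1(C)$.
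\end{remark}

\subsection{Structure of the Article}

Sections~\ref{sec_ribet} and~\ref{sec_degree} use only algebraic geometry and are valid in any characteristic. The first constructs the subvarieties of weak Ribet type, and the second proves Theorem~\ref{thm_B}. The two implications of Theorem~\ref{thm_A} occupy Sections~\ref{sec_if} and~\ref{sec_onlyif}. Theorem~\ref{thm_C} is proved in Section~\ref{sec_kodaira} and Theorem~\ref{thm_D} in Section~\ref{sec_growth}. The proofs do not use the classification theorem of \cite{GH}.

\section{Subvarieties of Weak Ribet Type}\label{sec_ribet}

In this section and the next, $k$ is an algebraically closed field of characteristic exponent $p$. Varieties are irreducible and quasi-projective, subvarieties are closed, and closed subsets carry their reduced structure.

\subsection{Symmetric Torsors and Dilations}

Let $\calA\to S$ be a projective abelian scheme over a variety, and let $\ttt=\gm^n$. For a $\ttt$-torsor $\pi:E\to\calA$ and a character $\chi$ of $\ttt$, let $L_\chi$ be the line bundle obtained by pushout. A point $e\in E$ gives a nonzero vector $e^\chi$ in the fiber of $L_\chi$ at $\pi e$.

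\begin{definition}\label{def_torsor}
A \textbf{symmetric torsor} is a $\ttt$-torsor $\pi:E\to\calA$, with a section $\epsilon:S\to E$ above the zero section, such that $[-1]^*L_\chi\cong L_\chi$ for all $\chi$. We write $\phi_\chi:\calA\to\calA^\vee$ for the homomorphism $x\mapsto t_x^*L_\chi\otimes L_\chi^{-1}$.
\end{definition}

The section $\epsilon$ rigidifies each $L_\chi$, and isomorphisms of rigidified line bundles are unique. The theorem of the cube gives $[m]^*L_\chi\cong L_{m^2\chi}$. Hence there is a unique morphism $[m]:E\to E$, the \textbf{dilation}, with
\[
 \pi([m]e)=m\,\pi(e),\qquad [m](te)=t^{m^2}[m]e,\qquad [m]\circ\epsilon=\epsilon .
\]
It is finite and flat, and it is \'etale if $m$ is invertible in $k$. One has $[l][m]=[lm]$. Dilations commute with base change and with pushouts.

Let $T\to S$ be a morphism of varieties, let $C$ be an abelian variety over $k$, and let $j:C\times T\to\calA_T$ be a homomorphism. The symmetric classes form a discrete subset of the Picard scheme of $C$. So $j^*E_T$ is canonically a product $E_C\times T$, for a symmetric torsor $E_C\to C$.

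\begin{definition}\label{def_constant}
A section of $E_T\to T$ is \textbf{constant} if it is the image of $\{c_0\}\times T$ for some $C$ and $j$ as above and some $c_0\in E_C(k)$.
\end{definition}

The section $\epsilon$ is constant. Constant sections are preserved by dilations and by $\ttt(k)$, and a constant section of a quotient $E_T/\ttt'$ lifts to one of $E_T$.

\subsection{Ribet Data}

\begin{definition}\label{def_datum}
Let $\iota:\calB\hookrightarrow\calA_T$ be an abelian subscheme, $\ttt'\subseteq\ttt$ a subtorus and $y$ a section of $E_T$. Let $\Xi$ be the group of characters of $\ttt$ trivial on $\ttt'$. The \textbf{Ribet conditions} on $(\calB,\ttt',y)$ are
\begin{equation}\label{eq_ribet}
 \iota^\vee\phi_\chi\iota=0,\qquad \iota^\vee\phi_\chi(\pi y)=0\qquad(\chi\in\Xi).
\end{equation}
If they hold and $y$ is constant, we call the triple a \textbf{Ribet datum}.
\end{definition}

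\begin{prop-def}\label{prop_R}
Suppose that \eqref{eq_ribet} holds. For each $\chi\in\Xi$ there is a unique invertible function $f_\chi$ on $\pi^{-1}(\calB+\pi y)$ with
\[
 f_\chi(te)=\chi(t)^2f_\chi(e),\qquad f_\chi\circ y=1 .
\]
The closed subset
\[
 R(\calB,\ttt',y):=\{e\in\pi^{-1}(\calB+\pi y)\ :\ f_\chi(e)=1\text{ for all }\chi\in\Xi\}
\]
underlies a torsor over $\calB+\pi y$ under $\ttt'\cdot\ttt[2]$, and
\begin{equation}\label{eq_dilate}
 [m]R(\calB,\ttt',y)\subseteq R(\calB,\ttt',[m]y).
\end{equation}
\end{prop-def}

\begin{proof}
On each fiber, the second condition gives $\iota^*t_{\pi y}^*L_\chi\cong\iota^*L_\chi$. By the first condition this bundle is algebraically trivial. It is also symmetric, so its square is trivial. By the seesaw theorem, the restriction of $L_{2\chi}$ to $\calB+\pi y$ comes from $T$. It therefore has a trivialization $\sigma$ with $\sigma(\pi y)=y^{2\chi}$, and we put $f_\chi(e)=e^{2\chi}/\sigma(\pi e)$.

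The ratio of two such functions is a unit on $\calB+\pi y$ equal to $1$ along a section, so it is $1$. Uniqueness gives $f_{\chi+\chi'}=f_\chi f_{\chi'}$, and hence the torsor structure. It also shows that the function attached to $[m]y$ pulls back under $[m]$ to $f_\chi^{m^2}$. This proves \eqref{eq_dilate}.
\end{proof}

\begin{definition}
A subvariety $Z\subseteq E$ is \textbf{of weak Ribet type} if there are a quasi-finite morphism $T\to S$ from a smooth variety, a Ribet datum $(\calB,\ttt',c)$ over $T$, and $l\geq1$, such that $Z$ is the closure of the image of an irreducible component $Z_T$ of $[l]^{-1}R(\calB,\ttt',c)$. It is \textbf{of Ribet type} if one can take $c=\epsilon$.
\end{definition}

By flatness, all components of $[l]^{-1}R$ dominate $T$ and have dimension $\dim\calB+\dim\ttt'$. So the condition on $Z_T$ says that it has this dimension and that $[l]Z_T\subseteq R$.

\begin{lemma}\label{lem_stable}
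A subvariety $Z$ is of (weak) Ribet type if and only if $[m]Z$ is, and the same $T$ may be used for both.
\end{lemma}

\begin{proof}
One direction follows from \eqref{eq_dilate}. Conversely, suppose that $Z'_T\subseteq E_T$ dominates $[m]Z$. Then some component $Z_T$ of $Z\times_{[m]Z}Z'_T\subseteq E_T$ dominates $Z$, and $[m]Z_T=Z'_T$.
\end{proof}

\begin{example}\label{ex_poincare}
The scheme $\pgn$ is a symmetric torsor over the fiber product of the universal abelian scheme with $n$ copies of its dual. If $\iota=(\alpha,\beta_1,\dots,\beta_n)$, then
\[
 \iota^\vee\phi_\chi\iota=\textstyle\sum_i\chi_i(\alpha^\vee\beta_i+\beta_i^\vee\alpha).
\]
So the first condition in \eqref{eq_ribet} is the one imposed in \cite{GH}. The second is vacuous for $c=\epsilon$, but not in general. For example, take $n=1$, $T$ a point, $\calB=A\times0$, $\ttt'=1$ and $\pi c=(0,b)$. The first condition holds for every $b\in A^\vee$, whereas the second says that $b=0$.
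\end{example}

\subsection{Finite Multi-sections}

The idea that finiteness forces the Ribet conditions is due to Gu and Huang \cite[\S6.2]{GH}. We need it over arbitrary cosets.

\begin{lemma}\label{lem_finite}
Let $S$ be a point, and let $Y\subseteq E$ be a $\ttt'$-stable subvariety. Suppose that $Y/\ttt'$ is finite and surjective over a coset of an abelian subvariety $B$, and let $y\in Y$. Then for some $l\geq1$ the triple $(B,\ttt',[l]y)$ satisfies \eqref{eq_ribet}, and $[l]Y$ is a component of $R(B,\ttt',[l]y)$.
\end{lemma}

\begin{proof}
Let $d$ be the degree of $Y/\ttt'\to B+\pi y$. For $\chi\in\Xi$, the section $e^\chi$ trivializes the pullback of $L_\chi$ to $Y/\ttt'$. Taking norms, we see that $L_{d\chi}$ is trivial on $B+\pi y$. Hence $\iota^\vee\phi_\chi\iota=0$. It follows that $\iota^*L_{2\chi}$ is trivial, and then that $2d\,\iota^\vee\phi_\chi(\pi y)=0$. Take $l=2d$. The functions $f_\chi$ are constant on the complete variety $([l]Y)/\ttt'$, and they equal $1$ at $[l]y$. We conclude by comparing dimensions.
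\end{proof}

\section{Degrees of Dilates}\label{sec_degree}

This section proves Theorem~\ref{thm_B}. The degree of a subvariety means the degree of its closure in a fixed projective embedding.

\subsection{Preliminaries}\label{subsec_bezout}

Let $f:X\to X'$ be a morphism, and let $Y\subseteq X$ and $Y'\subseteq X'$ be subvarieties. B\'ezout's inequality, applied to the graph of $f$, has the following consequences.
\begin{itemize}
\item One has $\deg\overline{f(Y)}\ll\deg Y$. If $f|_Y$ is generically finite, then even $\deg(f|_Y)\deg\overline{f(Y)}\ll\deg Y$.
\item Every component of $Y\cap f^{-1}(Y')$ has degree $\ll\deg Y\deg Y'$.
\end{itemize}
The constants depend only on $f$. They are uniform when $f$ varies in an algebraic family, and they are unaffected by extension of $k$. In particular the choice of embedding is immaterial. We use these facts freely.

The next lemma is a variant of a well-known argument; see \cite{Hi88}.

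\begin{lemma}\label{lem_coset}
Let $\mu_m$ be multiplication by $m$ on an abelian variety, or the $m^2$-th power map on a torus. If a subvariety $X$ is not a coset, then $\deg\mu_m(X)\gg m'^{\,2}$.
\end{lemma}

\begin{proof}
Compute degrees with a symmetric ample bundle, or with the standard embedding $\gm^n\subset\PP^n$. Putting $d=\dim X$, we have
\[
 \deg(\mu_m|_X)\deg\mu_m(X)=m^{2d}\deg X .
\]
The separable degree of $\mu_m|_X$ is the number of points of $\ker\mu_m$ which stabilize $X$. The stabilizer has dimension at most $d-1$, and the inseparable degree is a power of $p$. So the prime-to-$p$ part of $\deg(\mu_m|_X)$ is $O(m'^{\,2d-2})$. Now compare the prime-to-$p$ parts of the two sides.
\end{proof}

\subsection{The Gap Theorem}

\begin{theorem}\label{thm_gap}
Let $Z$ be a subvariety of a symmetric torsor $E$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $Z$ is of weak Ribet type, then $\deg[m]Z$ is bounded. If it is of Ribet type, then there are only finitely many subvarieties $[m]Z$.
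\item If $\inf_m\,(\deg[m]Z)/m'^{\,2}=0$, then $Z$ is of weak Ribet type.
\item If $Z$ has a finite orbit under $[m_0]$, where $m_0$ is not a power of $p$, then $Z$ is of Ribet type.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{eq_dilate}, $[m]Z_T$ is a component of $[l]^{-1}R(\calB,\ttt',[m]c)$. If $c=\epsilon$, this set does not depend on $m$. In general it belongs to an algebraic family, parametrized by the closed subset of $E_C$ on which the second Ribet condition holds. So its degree is bounded.

(2) Let $m$ run through a sequence with $\deg[m]Z=o(m'^{\,2})$; then $m'\to\infty$. We may replace $Z$ by a dilate, by its quotient under a subtorus stabilizing it, or by a component dominating $Z$ of a quasi-finite base change. Each operation preserves the hypothesis, and the conclusion for the new subvariety implies the conclusion for the old one. So we may assume that $S=T$ is smooth, that $Z$ dominates $T$, and that the geometric generic fiber $Y$ of $Z$ is irreducible. We have $\deg[m]Y=o(m'^{\,2})$.

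\step{Step 1: the abelian and toric directions.}
By Lemma~\ref{lem_coset}, $X:=\overline{\pi(Y)}$ is a coset of an abelian subvariety $B$. Let $\xi$ be a geometric generic point of $X$, and let $F$ be a component of the fiber $Y_\xi$. For dimension reasons, $[m]F$ is a component of the fiber of $[m]Y$ over $m\xi$. It therefore has degree $o(m'^{\,2})$.

After a choice of base points, $[m]:E_\xi\to E_{m\xi}$ is the $m^2$-th power map of $\ttt$. So $F$ is a coset of a subtorus $\ttt'$, again by Lemma~\ref{lem_coset}. As $F$ has dense image in $Z$, the subtorus $\ttt'$ stabilizes $Z$. Dividing by it, we may assume that $Y\to X$ is generically finite.

\step{Step 2: $Y$ is finite over $X$.}
Let $Y'_m$ be the normalization of the coset $mX$ in the function field of $[m]Y$. Each $e^\chi$ is a rational section of the pullback of $L_\chi$ to $Y'_m$. Suppose that on $Y'_1$ some $e^\chi$ has order $a>0$ along a prime divisor $D$. Let $D_m$ be the image of $D$ under the finite morphism $Y_1'\to Y'_m$, and let $r$ be the ramification index. Then $e^\chi$ has order $m^2a/r$ along $D_m$.

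The integer $r$ divides the ramification index of $D$ over $mX$. An isogeny is composed of an \'etale and a purely inseparable morphism. So the prime-to-$p$ part of $r$ is at most $\deg(Y_1'/X)$, and the integer $m^2a/r$ is $\gg m'^{\,2}$.

Now push the cycle $[m]Y$ forward to the $\PP^1$-bundle compactifying $L_\chi$, and take its closure. Intersect it with the zero section and with the $(\dim X-1)$-th power of an ample class on the abelian variety. The result is $\ll\deg[m]Y$. All contributions are nonnegative, and that of $D_m$ is at least $m^2a/r$. This is a contradiction.

Applying this to $\pm\chi$, we see that no $e^\chi$ has a zero or a pole on $Y_1'$. So $Y_1'\dashrightarrow Y$ is a morphism, and $Y$ is finite over $X$.

\step{Step 3: reduction to a section.}
Apply Lemma~\ref{lem_finite} to $Y$. After a dilation and a base change, $Z$ is a component of $R(\calB,1,y)$, where $y$ is a section of $Z\to T$ satisfying \eqref{eq_ribet}. Let $B^\perp\supseteq B$ be the largest abelian subvariety of the geometric generic fiber which is killed by all the $\iota^\vee\phi_\chi$. After another dilation we have $\pi y\in B^\perp$.

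Write $B^\perp=B+B'$ with $B\cap B'$ finite, and spread $B'$ out to $\calB'$. After a further base change we can move $y$ inside $Z$ so that $x:=\pi y$ lies in $\calB'$. This changes neither \eqref{eq_ribet} nor $R(\calB,1,y)$. The set $[m]Z\cap\pi^{-1}(\calB')$ is quasi-finite over $T$, so $[m]y(T)$ is one of its components. Hence
\[
 \deg[m]y(T)=o(m'^{\,2}).
\]

\step{Step 4: a dilate of $y$ is constant.}
We may assume that $\dim T>0$. A polarized normal projective model of $T$ defines heights over $K=k(T)$, and the height of a section is $\ll$ the degree of its image. The N\'eron--Tate height therefore satisfies $m^2\hat h(x)=o(m'^{\,2})$, so that $\hat h(x)=0$. By the Lang--N\'eron theorem \cite[\S9]{Co06}, a point of height zero has a multiple which comes from a $k$-point of the $K/k$-trace.

After a dilation and after shrinking $T$, we thus have $y=gc$, with $c$ constant and $g\in\ttt(T)$. Then $[m]y=g^{m^2}[m]c$, and the sections $[m]c$ have bounded degree. So the graph of $g^{m^2}$ has degree $o(m'^{\,2})$. Hence $g$ has height zero, that is, $g\in\ttt(k)$, and $y$ is constant. This proves (2).

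\smallskip
(3) The proof of (2) applies along the powers of $m_0$, and all the reductions preserve the finiteness of the orbit. By Step 3, the section $y$ has a finite orbit under $[m_0]$. So $x$ is torsion, and after a dilation $y=g\epsilon$. Now $g$ has a finite orbit under the $m_0^2$-th power map, so it is torsion. A last dilation gives $y=\epsilon$.
\end{proof}

\section{Subvarieties of Weak Ribet Type Are Weakly Special}\label{sec_if}

From now on the ground field is $\CC$. We recall how a mixed Shimura variety becomes a symmetric torsor, and then compute the monodromy of a subvariety of weak Ribet type.

\subsection{Review of Mixed Shimura Varieties}\label{subsec_review}

Our references are \cite[Ch.~2, 3, 9]{Pi90}, \cite[\S\S2, 4]{Pi05} and \cite[\S2]{Ga17a}. Let $(P,X)$ be a connected mixed Shimura datum. As in \cite{Pi05}, we take $P$ to be the generic Mumford--Tate group, which is no restriction on $X$. Let $W$ be its unipotent radical, $U\subseteq W$ the part of weight $-2$, and $V=W/U$. Fix a Levi decomposition $P=W\rtimes G$. Then $W=U\times V$, with law
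\[
 (u,v)(u',v')=\bigl(u+u'+\tfrac12\Psi(v,v'),\ v+v'\bigr)
\]
for an alternating $G$-equivariant map $\Psi$, and $G$ acts on $U$ by scalars. Every point of $X$ is uniquely of the form $(u,v)x$, with $u\in U(\CC)$, $v\in V(\RR)$ and $x$ in the Hermitian domain $X_G$ of $G$.

For a nonzero integer $m$, the map $\delta_m(u,v,g)=(m^2u,mv,g)$ is an automorphism of $(P,X)$. It is conjugation by a point of the weight cocharacter of $G$. We call $M=\Gamma\backslash X$ \textbf{split} if $\Gamma=\Gamma_W\rtimes\Gamma_G$, where $\Gamma_G$ is neat and $\delta_m(\Gamma_W)\subseteq\Gamma_W$ for all $m$. Every congruence subgroup contains one of this form: take for $\Gamma_W$ a product $\Gamma_U\times\Gamma_V$ of small lattices with $\Psi(\Gamma_V,\Gamma_V)\subseteq2\Gamma_U$, and then take $\Gamma_G$ small. The variety $\pgn$ is split for a neat level structure.

Let $M$ be split, and put $S=\Gamma_G\backslash X_G$. Then $M$ is a torsor under $\ttt=(\Gamma\cap U)\backslash U(\CC)$ over an abelian scheme $\calA\to S$ with rational homology $V$. The inclusion $G\subseteq P$ gives the section $\epsilon$. The automorphism $\delta_{-1}$ shows that the torsor is symmetric, and $\delta_m$ induces $[m]$. Subtori of $\ttt$ correspond to rational subspaces of $U$. On a fiber of $\calA$, the first Chern class of $L_\chi$ is $\chi\circ\Psi$ up to sign.

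For a connected subgroup $N\subseteq P$, put $U_N=N\cap U$ and $V_N=(N\cap W)/U_N$, and
\[
 r_N:=\dim U_N+\tfrac12\dim V_N .
\]
By an \textbf{$N$-orbit} we mean an orbit of $N(\RR)^+U_N(\CC)$. A subvariety of $M$ is \textbf{special} if it is the image of $X_Q$ for a subdatum $(Q,X_Q)$. It is \textbf{weakly special} if it is the image of an $N$-orbit in $X_Q$, for a connected normal subgroup $N$ of $Q$.

Given a subvariety $Z\subseteq M$, we choose an irreducible analytic component $\tilde Z$ of its preimage in $X$, and let $(Q,X_Q)$ be the smallest subdatum with $\tilde Z\subseteq X_Q$. The \textbf{monodromy group} of $Z$ is the identity component of the Zariski closure of the image of $\pi_1(Z^{\mathrm{sm}})$ in $\Gamma$. It can be computed on any smooth variety dominating $Z$. We use the following facts.

\begin{enumerate}[label=(W\arabic*)]
\item The monodromy group $N$ of $Z$ is normal in $Q$, and $N/(N\cap W)$ is semisimple \cite{An92}. The smallest weakly special subvariety $Z^{\mathrm{ws}}$ containing $Z$ is the image of the $N$-orbit of a point of $\tilde Z$ \cite[Theorem 8.1]{Ga17a}. In particular
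\[
 \dim Z^{\mathrm{ws}}=r_N+\dim\overline{\Pi(Z)}^{\,\mathrm{ws}} .
\]
\item The image under $\Pi$ of a (weakly) special subvariety is (weakly) special. A weakly special subvariety containing a special point is special \cite[\S4]{Pi05}.
\item A subvariety $Z$ is (weakly) special if and only if $[m]Z$ is, because $\delta_m$ is an automorphism of the datum.
\end{enumerate}

\subsection{The Monodromy of a Ribet Datum}

\begin{theorem}\label{thm_if}
Let $Z\subseteq M$ be of weak Ribet type, with $\overline{\Pi(Z)}$ weakly special. Then $Z$ is weakly special. If $Z$ is of Ribet type and $\overline{\Pi(Z)}$ is special, then $Z$ is special.
\end{theorem}

\begin{proof}
Let $R=R(\calB,\ttt',c)$ be the set defining $Z$. It is smooth, and $R\to T$ is a topological fiber bundle. Let $R^\circ$ be the component containing $c(T)$. Since $R=\ttt[2]\cdot R^\circ$, we have $[2]R=[2]R^\circ$. By (W3) we may therefore assume that $Z$ is the closure of the image of $R^\circ$.

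The bundle $R^\circ\to T$ has the section $c$. So its fiber $F$ is connected, and
\[
 \pi_1(R^\circ)=\pi_1(F)\rtimes c_*\pi_1(T).
\]
The variety $F$ is a $\ttt'$-torsor over an abelian variety isogenous to a fiber of $\calB$. Let $U'\subseteq U$ and $V'\subseteq V$ correspond to $\ttt'$ and $\calB$. The Zariski closure $W'\subseteq W$ of the image of $\pi_1(F)$ contains $U'$ and maps onto $V'$. Its dimension is at most the Hirsch length of $\pi_1(F)$, which is $\dim U'+\dim V'$. Hence $W'\cap U=U'$.

Since $E_C$ is connected, the constant section $c$ is homotopic to $\epsilon$. So the image of $c_*\pi_1(T)$ lies in a conjugate of $G$, and such a conjugate meets $W$ trivially. The monodromy group $N$ of $Z$ therefore satisfies $N\cap W=W'$. By (W1),
\[
 \dim Z^{\mathrm{ws}}=\dim U'+\tfrac12\dim V'+\dim T=\dim Z ,
\]
so $Z$ is weakly special.

Suppose that $c=\epsilon$ and that $\overline{\Pi(Z)}$ is special. Then $Z$ contains $\epsilon(s)$ for a special point $s$ of $S$. This is a special point of $M$, and (W2) applies.
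\end{proof}

\section{Weakly Special Subvarieties Are of Weak Ribet Type}\label{sec_onlyif}

For the converse, one dilation removes the torsion in the abelian and toric directions simultaneously. The Ribet datum is then read off from the monodromy group.

\subsection{Clearing Denominators}

\begin{lemma}\label{lem_levi}
Let $Z\subseteq M$ be a subvariety. After replacing $Z$ by a dilate and choosing $\tilde Z$ suitably, we have $Q=(U_Q\times V_Q)\rtimes G_Q$ with $G_Q\subseteq G$. Every connected normal subgroup of $Q$ is then of the form $N=(U_N\times V_N)\rtimes H$, with $H$ normal in $G_Q$.
\end{lemma}

\begin{proof}
The unipotent radical of $Q$ is $Q\cap W$. By Mostow's theorem, a Levi subgroup of $Q$ lies in $wGw^{-1}$ for some $w\in W(\QQ)$. Choose $m$ such that $\gamma:=\delta_m(w)$ lies in $\Gamma_W$. Replace $Z$ by $[m]Z$ and $\tilde Z$ by $\gamma^{-1}\delta_m(\tilde Z)$. Then $Q$ has a Levi subgroup $G_Q\subseteq G$.

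The group $G_Q$ contains the weight cocharacter of $G$. So $\Lie Q$ and all its ideals are graded subspaces of $\Lie P=U\oplus V\oplus\Lie G$, and the assertions follow.
\end{proof}

\subsection{Reading off the Ribet Datum}

\begin{definition}\label{def_base}
Let $H\subseteq G$ be the monodromy group of a weakly special subvariety of $S$, uniformized by $H(\RR)^+x_0$. An \textbf{arithmetic base} is a quotient $T=\Gamma_H\backslash H(\RR)^+x_0$, where $\Gamma_H$ has finite index in $\Gamma_G\cap H(\RR)^+$. It is a smooth variety, finite over $S$.
\end{definition}

\begin{theorem}\label{thm_onlyif}
Every weakly special subvariety $Z\subseteq M$ is of weak Ribet type, for a Ribet datum over an arithmetic base. If $Z$ is special, one can take $c=\epsilon$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem_stable} and (W3), we may put $Z$ in the position of Lemma~\ref{lem_levi}. By (W1), $\tilde Z$ is an orbit of the monodromy group $N=(U_N\times V_N)\rtimes H$, and $H$ is semisimple. Since $N$ is normal in $Q$,
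\begin{equation}\label{eq_normal}
 \Psi(V_N,V_Q)\subseteq U_N,\qquad (\Lie H)\,V_Q\subseteq V_N .
\end{equation}
Choose a $G_Q$-stable complement $V''$ of $V_N$ in $V_Q$. By \eqref{eq_normal}, $H$ acts trivially on $V''$. Being semisimple, it also acts trivially on $U$. Translating by $V_N(\RR)$, we find a point $(u_0,v_0)x_0\in\tilde Z$ with $v_0\in V''(\RR)$. Let $T$ be an arithmetic base attached to $H$ and $x_0$.

\step{Step 1: the constant section.}
The subspaces $V_N$ and $V''$ define subvariations of Hodge structure over $T$, and the second is constant. They correspond to abelian subschemes $\calB$ and $C\times T$ of $\calA_T$.

The group $W''=U\times V''$ commutes with $H$. Hence the map
\[
 (wx_0,hx_0)\longmapsto whx_0=hwx_0\qquad\bigl(w\in W''(\RR)U(\CC),\ h\in H(\RR)^+\bigr)
\]
is holomorphic in each variable. It identifies $M_T|_{C\times T}$, as a rigidified torsor, with a product $E_C\times T$. Rigidified isomorphisms are unique on each fiber, so this is the product structure of Definition~\ref{def_constant}. Thus $c:hx_0\mapsto(u_0,v_0)hx_0$ is a constant section of $M_T$.

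\step{Step 2: the Ribet conditions.}
Let $\ttt'$ correspond to $U_N$, and let $\chi$ be trivial on $\ttt'$. By \eqref{eq_normal}, the Chern class $\chi\circ\Psi$ pairs $V_N$ trivially with $V_N\oplus V''$. This says that $\iota^\vee\phi_\chi$ vanishes on $\calB$ and on $C\times T$. So $(\calB,\ttt',c)$ is a Ribet datum.

\step{Step 3: the equations.}
The image of $\tilde Z$ in $M_T$ is the union, over $t\in T$, of the images of $(N\cap W)$-orbits through $c(t)$. Such an orbit lies over $\calB+\pi c$. The function $f_\chi$ is holomorphic on it, and is invariant under $U_N(\CC)$ and under the lattice $\Gamma_W\cap N$. So $f_\chi$ descends to a compact complex torus, and it equals its value $1$ at $c(t)$.

Thus $Z$ lies in the image of $R(\calB,\ttt',c)$ under the finite morphism $M_T\to M$. Both have dimension $r_N+\dim T$, so $Z$ is the image of a component.

If $Z$ is special, then $\tilde Z=X_Q$ contains $x_0$. We may then take $u_0=0$ and $v_0=0$, which gives $c=\epsilon$.
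\end{proof}

Theorems~\ref{thm_if} and~\ref{thm_onlyif}, together with (W2), prove Theorem~\ref{thm_A}.

\section{The Logarithmic Kodaira Dimension}\label{sec_kodaira}

For a singular variety, $\kb$ is computed on a resolution. In the following list of known results, $Y\to Y'$ is a dominant morphism and $F$ is a component of a very general fiber.

\begin{enumerate}[label=(K\arabic*)]
\item One has $\kb(Y)\leq\kb(F)+\dim Y'$. Finite \'etale covers and torus torsors do not change $\kb$. If $\kb(Y)\geq0$, a very general fiber of the logarithmic Iitaka fibration of $Y$ has $\kb=0$ and dimension $\dim Y-\kb(Y)$. See \cite[Ch.~11]{Ii82}.
\item One has $\kb(Y)\geq\kb(F)+\kb(Y')$ if $F$ is of log general type \cite{KP17}, or if $Y'$ is of log general type \cite{Fu17}.
\item A subvariety of an abelian variety or of a torus has $\kb\geq0$, with equality only for cosets. It is of log general type if its stabilizer is finite \cite{Ue75,Ii76}.
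\item If a smooth projective variety has Kodaira dimension zero and a generically finite morphism to an abelian variety, then its Albanese morphism is birational \cite{Ka81}.
\item A smooth variety carrying a polarized variation of Hodge structure with generically immersive period map is of log general type \cite{BC20}. Hence so is every variety which is finite over $S$.
\end{enumerate}

\subsection{Subvarieties of a Fiber}

The next proposition extends the theorems of Ueno and Iitaka in (K3) to torus torsors. It is related to recent work on the two-step monodromy of varieties which are special in the sense of Campana, by Cao, Deng, Hacon and P\u{a}un and in \cite{Op26}.

\begin{proposition}\label{prop_ueno}
Let $E$ be a symmetric torsor over a complex abelian variety, and let $Y\subseteq E$ be a subvariety. Let $\ttt'$ be the identity component of its stabilizer in $\ttt$. Then $\kb(Y)\geq0$, and the following are equivalent:
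\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\kb(Y)=0$;
\item $Y/\ttt'$ is finite and surjective over a coset of an abelian subvariety;
\item $Y$ is of weak Ribet type.
\end{enumerate}
\end{proposition}

\begin{proof}
Over a point every section is constant, so Lemma~\ref{lem_finite} gives (2)$\Rightarrow$(3). A component of $[l]^{-1}R$ is a finite \'etale cover of a torus torsor over an abelian variety, so (K1) gives (3)$\Rightarrow$(1).

For the remaining assertions we may divide by $\ttt'$. Put $Y'=\overline{\pi(Y)}$. A component $F$ of a very general fiber of $Y\to Y'$ has finite stabilizer, since $\ttt$ has only countably many subtori. By (K2) and (K3),
\[
 \kb(Y)\geq\dim F+\kb(Y')\geq0 .
\]

Suppose that $\kb(Y)=0$. Then $Y'$ is a coset and $Y\to Y'$ is generically finite. Let $\bar Y$ be a smooth compactification of a resolution of $Y$, with normal crossings boundary $\Delta$. It has Kodaira dimension zero, so by (K4) its Albanese morphism $a:\bar Y\to A'$ is birational. The canonical divisor of $\bar Y$ is effective and contains every exceptional divisor of $a$.

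If a component of $\Delta$ mapped onto a divisor $D$ of $A'$, a multiple of $K_{\bar Y}+\Delta$ would contain $a^*D$. As $2D$ moves by the theorem of the square, this would give $\kb(Y)>0$. So $\Delta$ is exceptional, and the rational sections $e^\chi$ have no zeros or poles on $A'$. Thus $A'\dashrightarrow Y$ is a morphism, and $Y$ is complete. Being affine over $Y'$, it is finite over $Y'$.
\end{proof}

\subsection{The Iitaka Fibration}\label{subsec_iitaka}

Let $Z\subseteq M$ be a subvariety. We shall use three reductions:
\begin{itemize}
\item replacing $Z$ by a dilate;
\item shrinking $\Gamma$ to a smaller split group;
\item in the position of Lemma~\ref{lem_levi}, replacing $M$ by the split mixed Shimura variety attached to $(Q,X_Q)$.
\end{itemize}
The normalization of $Z$ is the quotient of that of $\tilde Z$ by the stabilizer of $\tilde Z$ in $\Gamma$, which acts freely. So each reduction changes it by a finite \'etale morphism, and preserves $\kb(Z)$.

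We may thus assume that $Q=P$. Given a connected normal subgroup $N$, we may also assume that the quotient by $N$ induces a morphism $q_N:M\to M_N$ of split mixed Shimura varieties. It is smooth and commutes with dilations, and the components of its fibers are the images of the $N$-orbits. We put $Z_N=\overline{q_N(Z)}$ and $d_N=\dim Z_N$.

Let $N_0\subseteq W$ be the largest connected unipotent normal subgroup of $Q$ such that $\tilde Z$ is a union of $N_0$-orbits. It exists because the product of two such subgroups is another one.

\begin{theorem}\label{thm_iitaka}
Let $Y$ be a component of a very general fiber of $Z\to\overline{\Pi(Z)}$. Then
\[
 \kb(Z)=\kb(Y)+\dim\Pi(Z)=\dim Z-r_{N_0} .
\]
In particular $\kb(Z)\geq\dim\Pi(Z)$. The very general fibers of the logarithmic Iitaka fibration of $Z$ are images of $N_0$-orbits.
\end{theorem}

\begin{proof}
The first equality follows from (K1), (K2) and (K5), and $\kb(Y)\geq0$ by Proposition~\ref{prop_ueno}. This gives the inequality, for every subvariety of $M$.

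Let $F\subseteq Z$ be a very general fiber of the Iitaka fibration. Since $\kb(F)=0$, the inequality shows that $F$ lies in a fiber of $\Pi$. By Proposition~\ref{prop_ueno} and Theorem~\ref{thm_if}, $F$ is weakly special. It contains a Hodge generic point of $Z$, so by (W1) it is the image of an orbit of a unipotent normal subgroup $N$ of $Q$. We have $r_N=\dim Z-\kb(Z)$.

There are only countably many such $N$. For each of them, the points of $\tilde Z$ whose $N$-orbit lies in $\tilde Z$ form a closed analytic subset, which is proper unless $N\subseteq N_0$. As $F$ is very general, we get $N\subseteq N_0$.

On the other hand, the components of the fibers of $Z\to Z_{N_0}$ have $\kb=0$, by Theorem~\ref{thm_onlyif} and Proposition~\ref{prop_ueno}. So (K1) gives $\kb(Z)\leq\dim Z-r_{N_0}$. Hence $N=N_0$.
\end{proof}

\subsection{Rigidity over an Arithmetic Base}

We use the theorem of Mok and To \cite{MT93}: a Kuga family of polarized abelian varieties over an arithmetic variety, without locally constant part, has only finitely many rational sections.

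\begin{theorem}\label{thm_rigid}
Let $T$ be an arithmetic base with $H^1(T,\QQ)=0$. Let $Z\subseteq M_T$ be a subvariety which surjects onto $T$ with irreducible general fiber. Then the image of $Z$ in $M$ is weakly special if and only if $\kb(Z)=\dim T$.
\end{theorem}

\begin{proof}
As above, $\kb(Z)=\kb(Y)+\dim T$ for a very general fiber $Y$. If the image of $Z$ is weakly special, then $Y$ is of weak Ribet type by Theorem~\ref{thm_onlyif}, and $\kb(Y)=0$.

Conversely, suppose that $\kb(Y)=0$. Then the geometric generic fiber of $Z$ satisfies condition (2) of Proposition~\ref{prop_ueno}, for a subtorus $\ttt'$ and a coset of an abelian subvariety $B$. This fiber is irreducible, so the coset and $B$ are defined over $K=\CC(T)$. Extend $B$ to an abelian subscheme $\calB$. The coset is a rational section of $\calA_T/\calB$.

Decompose the homology of $\calA_T/\calB$ into its $H$-invariants and their complement. Up to isogeny, this writes $\calA_T/\calB$ as the product of a constant abelian scheme and a Kuga family without locally constant part. In the second factor our section is torsion, by Mok and To. In the first factor it is constant, because $H^1(T,\QQ)=0$. Moreover the constant part of $\calA_T$ surjects onto that of $\calA_T/\calB$. After a dilation, we therefore have $\overline{\pi(Z)}=\calB+\pi c$ for a constant section $c$. By Lemma~\ref{lem_finite}, a further dilation makes $(\calB,\ttt',c)$ a Ribet datum.

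The generic fiber of $Z/\ttt'$ is complete and geometrically integral. So $f_\chi|_Z$ is the pullback of some $g_\chi\in K^\times$. As $f_\chi$ is invertible and $Z\to T$ is surjective, $g_\chi$ has no zero or pole on $T$. It is then constant, again because $H^1(T,\QQ)=0$. Multiplying $c$ by a point of $\ttt(\CC)$, we may assume that all the $g_\chi$ equal $1$. Then $Z$ is a component of $R(\calB,\ttt',c)$, and Theorem~\ref{thm_if} applies.
\end{proof}

\begin{remark}\label{rem_sharp}
Every weakly special subvariety is the image of some $Z\subseteq M_T$ which surjects onto an arithmetic base $T$ with irreducible fibers. Indeed, a component of $[l]^{-1}R$ is a fiber bundle over its base, and one passes to the finite \'etale cover parametrizing the components of the fibers.

The condition $H^1(T,\QQ)=0$ holds whenever all $\QQ$-simple factors of $H$ have real rank at least two, by Margulis's normal subgroup theorem. If it fails, $T$ has a nonconstant morphism to $\gm$ or to an abelian variety, which we may regard as a fiber of another mixed Shimura variety. The graph of this morphism has $\kb=\dim T$. But its dilates have unbounded degree, so its image is not weakly special.
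\end{remark}

\section{The Exact Growth of Degrees}\label{sec_growth}

For a subvariety $Y$ of a split mixed Shimura variety, let
\[
 D_m(Y):=\deg([m]|_Y)\cdot\deg[m]Y
\]
be the degree of the cycle $[m]_*Y$. We estimate $D_m$ from above by intersection theory and from below by a volume computation. The reductions of Subsection~\ref{subsec_iitaka} are made along fixed finite morphisms commuting with dilations. So they change $D_m(Z)$ and $\deg[m]Z$ by bounded factors, and we use them freely.

\subsection{The Upper Bound}

\begin{lemma}\label{lem_mixed}
Let $Z\subseteq Y$ be fixed subvarieties of $M$. Then $D_m(Z)\ll D_m(Y)\ll m^{2\dim Y}$.
\end{lemma}

\begin{proof}
We first show, by the argument of Silverman and Tate \cite{Si83}, that
\begin{equation}\label{eq_curves}
 \deg C\ll D_m(C)\ll m^2\deg C
\end{equation}
uniformly in $m$ and in the curve $C\subseteq M$.

Compactify $M\to\calA$ to a $(\PP^1)^n$-bundle, to which the dilations extend. Let $\calL$ be the sum of the boundary divisor and a sufficiently ample symmetric rigidified bundle on $\calA$. It is ample relative to $S$, and $[m]^*\calL\cong\calL^{\otimes m^2}$. Replacing $\calL$ by a power, extend it to a relatively ample bundle on a normal projective model over a smooth compactification $\bar S$ whose boundary is a divisor.

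For an effective one-cycle $C$ on $M$, let $\ell(C)$ be the degree of $\calL$ on its closure. Let $h(C)$ be the degree of the pullback of a fixed ample bundle on $\bar S$, so that $h([m]_*C)=h(C)$. On a model resolving $[m]$, the difference $[m]^*\calL-m^2\calL$ is a divisor supported over $\bar S\setminus S$. Hence
\[
 |\ell([m]_*C)-m^2\ell(C)|\leq c_m\,h(C)
\]
for a constant $c_m$ independent of $C$. The limit $\hat\ell(C)=\lim_j4^{-j}\ell([2^j]_*C)$ therefore exists, and it satisfies
\[
 \hat\ell\geq0,\qquad |\hat\ell-\ell|\leq c_2h,\qquad \hat\ell([m]_*C)=m^2\hat\ell(C).
\]
By relative ampleness, $\deg C\asymp\hat\ell(C)+h(C)$. So $D_m(C)\asymp m^2\hat\ell(C)+h(C)$, which proves \eqref{eq_curves}.

Let $D_{m,j}(Y)$ be the number of points in the intersection of $Y$ with $\dim Y-j$ general hyperplanes and with the preimages under $[m]$ of $j$ general hyperplanes. Thus $D_{m,0}(Y)=\deg Y$ and $D_{m,\dim Y}(Y)=D_m(Y)$. Omit one of the hyperplanes and apply \eqref{eq_curves} to the resulting curve. This gives
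\[
 D_{m,j}(Y)\ll D_{m,j+1}(Y)\ll m^2D_{m,j}(Y),
\]
and the second estimate of the lemma follows.

Finally, $Z$ is a component of the intersection of $Y$ with $\dim Y-\dim Z$ fixed hypersurfaces. B\'ezout's inequality for isolated points, on the closure of the graph of $[m]|_Y$, gives $D_m(Z)\ll D_{m,\dim Z}(Y)\ll D_m(Y)$.
\end{proof}

\begin{proposition}\label{prop_upper}
For every connected normal subgroup $N$ of $Q$ one has $D_m(Z)\ll m^{2(d_N+r_N)}$.
\end{proposition}

\begin{proof}
Let $Y$ be a component of $q_N^{-1}(Z_N)$ containing $Z$. For dimension reasons $[m]Y$ is a component of $q_N^{-1}([m]Z_N)$, so $\deg[m]Y\ll\deg[m]Z_N$.

Suppose that $[m]e$ and $q_N(e)$ are given. Then $\pi e$ is determined up to the $m$-torsion of the kernel of the induced map of abelian fibers. Once $\pi e$ is chosen, $e$ is determined up to the $m^2$-torsion of the kernel of the induced map of tori. This leaves $O(m^{2r_N})$ possibilities for $e$. Hence $\deg([m]|_Y)\ll m^{2r_N}\deg([m]|_{Z_N})$. By Lemma~\ref{lem_mixed},
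\[
 D_m(Z)\ll D_m(Y)\ll m^{2r_N}D_m(Z_N)\ll m^{2(r_N+d_N)} .\qedhere
\]
\end{proof}

\subsection{The Lower Bound}

We use the mixed Ax--Schanuel theorem of Gao--Klingler and Chiu \cite{GK24,Ch}, in the following form. Let $\tilde C\subseteq X$ be a connected complex submanifold, let $\tilde C^{\mathrm{Zar}}$ be its Zariski closure in $X$, and let $C$ be the Zariski closure of its image in $M$. Then
\begin{equation}\label{eq_AS}
 \dim C+\dim\tilde C^{\mathrm{Zar}}\geq\dim\tilde C+\dim C^{\mathrm{ws}} .
\end{equation}

\begin{proposition}\label{prop_lower}
There is a connected normal subgroup $N$ of $Q$ with $D_m(Z)\gg m^{2(d_N+r_N)}$.
\end{proposition}

\begin{proof}
We work in the coordinates $(u,v,x)$ on $X$. The \emph{leaves} $(u,v)X_G$ are algebraic complex submanifolds, each mapping isomorphically to $X_G$. The function $\lambda=\operatorname{Im}u$ descends to $M$, and the map $(\Pi,\lambda):M\to S\times U(\RR)$ is proper.

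Give $V(\RR)$ the complex structure defined by $x$. Then $(dx,dv,\partial\lambda)$ is a complex linear isomorphism on each tangent space of $X$, and $\delta_m$ multiplies its three components by $1$, $m$ and $m^2$. The kernel of $(dv,\partial\lambda)$ is the tangent space to the leaf.

Choose a very general smooth point $z\in\tilde Z$ near which $dv$ and $(dv,\partial\lambda)$ have constant ranks on the tangent spaces of $\tilde Z$. Call these ranks $a$ and $a+b$, and put $d=\dim Z$.

\step{Step 1: $D_m(Z)\gg m^{2(a+b)}$.}
Choose $b$ coordinates of $\ttt$ such that, for the corresponding components $\lambda_1,\dots,\lambda_b$ of $\lambda$, the map $(dv,\partial\lambda_1,\dots,\partial\lambda_b)$ already has rank $a+b$ at $z$. Push $M$ out to the corresponding $\gm^b$-torsor. This map is an immersion on $Z$ at $z$, and it increases $D_m$ by at most a bounded factor. So we may assume that $\ttt=\gm^b$.

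Translations by $\ttt$ form an algebraic family, so they change degrees by a uniformly bounded factor. Since $[m](tZ)=t^{m^2}[m]Z$, we may also assume that $\lambda(z)=0$.

Let $\Omega$ be a small neighborhood of $z$ in $\tilde Z$, and put $\Omega_m=\Omega\cap\{|\lambda|\leq m^{-2}\}$. The forms $\partial\lambda_j$ are independent at $z$, hence so are the $d\lambda_j$. Therefore $\Omega_m$ has volume $\gg m^{-2b}$.

The images $[m]\Omega_m$ lie in a fixed compact subset of $M$. On this subset the Fubini--Study metric is comparable to $|dx|^2+|dv|^2+|\partial\lambda|^2$, where $|dx|$ is an invariant metric and $|dv|$ comes from a polarization. Its pullback to $\Omega_m$ is thus comparable to
\[
 |dx|^2+m^2|dv|^2+m^4|\partial\lambda|^2 .
\]
The $b$ forms $\partial\lambda_j$, together with $a$ suitable components of $dv$ and $d-a-b$ suitable components of $dx$, form a coframe on $\Omega$. So this metric has volume density $\gg m^{2a+4b}$. As $D_m(Z)$ is the normalized Fubini--Study volume of $[m]_*Z$, we obtain $D_m(Z)\gg m^{2a+4b}m^{-2b}$.

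\step{Step 2: $a+b\geq d_N+r_N$ for some $N$.}
This is the argument of \cite{Ga20}. We return to the original $Z$. By the constant rank theorem, the leaf through $z$ meets $\tilde Z$ near $z$ in a complex manifold $\tilde C$ of dimension $d-a-b$. Let $C\subseteq Z$ be the Zariski closure of its image, and let $N$ be the monodromy group of $C$.

Since $z$ is Hodge generic in $\tilde Z$, the group $N$ is normal in $Q$, and $C$ lies in a fiber of $q_N$ by (W1). There are only countably many $N$, and $z$ is very general, so $\dim C\leq d-d_N$.

The set $\tilde C^{\mathrm{Zar}}$ lies in a leaf and in an $N$-orbit. It therefore injects into the image of that orbit in $X_G$, which has dimension $\dim C^{\mathrm{ws}}-r_N$. Now \eqref{eq_AS} gives
\[
 d-d_N\geq\dim C\geq(d-a-b)+r_N .\qedhere
\]
\end{proof}

\subsection{The Formula}

\begin{theorem}\label{thm_growth}
For every subvariety $Z\subseteq M$ one has $\deg[m]Z\asymp m^{2\delta(Z)}$, where $\delta(Z)=\kb(Z)-\dim Z+\min_N(d_N+r_N)$.
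\end{theorem}

\begin{proof}
By Theorem~\ref{thm_iitaka}, $\delta(Z)=\min_N(d_N+r_N)-r_{N_0}$. The image of $\tilde Z$ modulo $N$ is a union of orbits of the unipotent group $NN_0/N$, and these have dimension $r_{NN_0}-r_N$. So replacing $N$ by $NN_0$ does not change $d_N+r_N$. It follows that $\delta(Z)=\delta(Z_{N_0})$.

The subvariety $[m]Z$ dominates $[m]Z_{N_0}$ and is a component of its preimage under $q_{N_0}$. Their degrees are therefore comparable. Replacing $Z$ by $Z_{N_0}$, we may assume that $N_0=1$. Then $Z$ is of log general type.

The morphism $Z\to[m]Z$ is finite \'etale on normalizations. So the log canonical volume of $Z$ is $\deg([m]|_Z)$ times that of $[m]Z$. Varieties of log general type of a given dimension have log canonical volume bounded below by a positive constant \cite[Theorem 1.3]{HMX14}. Hence $\deg([m]|_Z)$ is bounded, and $\deg[m]Z\asymp D_m(Z)$. Propositions~\ref{prop_upper} and~\ref{prop_lower} complete the proof.
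\end{proof}

\begin{thebibliography}{HMX14}

\bibitem[An92]{An92} Y.~Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. \textbf{82} (1992).

\bibitem[Be02]{Be02} C.~Bertolin, \emph{The Mumford--Tate group of $1$-motives}, Ann. Inst. Fourier \textbf{52} (2002).

\bibitem[BE20]{BE20} D.~Bertrand and B.~Edixhoven, \emph{Pink's conjecture on unlikely intersections and families of semi-abelian varieties}, J. \'Ec. polytech. Math. \textbf{7} (2020).

\bibitem[BC20]{BC20} Y.~Brunebarbe and B.~Cadorel, \emph{Hyperbolicity of varieties supporting a variation of Hodge structure}, Int. Math. Res. Not. (2020).

\bibitem[Ch21]{Ch} K.~C.~T. Chiu, \emph{Ax--Schanuel for variations of mixed Hodge structures}, arXiv preprint, 2021.

\bibitem[Co06]{Co06} B.~Conrad, \emph{Chow's $K/k$-image and $K/k$-trace, and the Lang--N\'eron theorem}, Enseign. Math. \textbf{52} (2006).

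\bibitem[DO26]{DO26} G.~A. Dill and N.~Ottolini, \emph{On the Zilber--Pink conjecture for complex semiabelian varieties}, arXiv:2612.22379.

\bibitem[Fu17]{Fu17} O.~Fujino, \emph{Notes on the weak positivity theorems}, Adv. Stud. Pure Math. \textbf{75} (2017).

\bibitem[Ga17a]{Ga17a} Z.~Gao, \emph{Towards the Andr\'e--Oort conjecture for mixed Shimura varieties: the Ax--Lindemann theorem and lower bounds for Galois orbits of special points}, J. Reine Angew. Math. \textbf{732} (2017).

\bibitem[Ga17b]{Ga17b} Z.~Gao, \emph{A special point problem of Andr\'e--Pink--Zannier in the universal family of abelian varieties}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{17} (2017).

\bibitem[Ga20]{Ga20} Z.~Gao, \emph{Generic rank of Betti map and unlikely intersections}, Compos. Math. \textbf{156} (2020).

\bibitem[GK24]{GK24} Z.~Gao and B.~Klingler, \emph{The Ax--Schanuel conjecture for variations of mixed Hodge structures}, Math. Ann. \textbf{388} (2024).

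\bibitem[GH24]{GH} K.~Gu and C.~Huang, \emph{On special subvarieties of the universal semi-abelian scheme and Zilber--Pink conjectures}, arXiv:2410.17755.

\bibitem[HMX14]{HMX14} C.~Hacon, J.~McKernan and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. \textbf{180} (2014).

\bibitem[Hi88]{Hi88} M.~Hindry, \emph{Autour d'une conjecture de Serge Lang}, Invent. Math. \textbf{94} (1988).

\bibitem[Ii76]{Ii76} S.~Iitaka, \emph{Logarithmic forms of algebraic varieties}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{23} (1976).

\bibitem[Ii82]{Ii82} S.~Iitaka, \emph{Algebraic geometry}, Graduate Texts in Mathematics 76, Springer, 1982.

\bibitem[Jo14]{Jo14} P.~Jossen, \emph{On the Mumford--Tate conjecture for $1$-motives}, Invent. Math. \textbf{195} (2014).

\bibitem[Ka81]{Ka81} Y.~Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. \textbf{43} (1981).

\bibitem[KP17]{KP17} S.~Kov\'acs and Zs.~Patakfalvi, \emph{Projectivity of the moduli space of stable log-varieties and subadditivity of log-Kodaira dimension}, J. Amer. Math. Soc. \textbf{30} (2017).

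\bibitem[Lo14]{Lo14} M.~Lopuha\"a, \emph{Pink's conjecture on semiabelian varieties}, Master's thesis, Leiden, 2014.

\bibitem[MT93]{MT93} N.~Mok and W.-K. To, \emph{Eigensections on Kuga families of abelian varieties, and finiteness of their Mordell--Weil groups}, J. Reine Angew. Math. \textbf{444} (1993).

\bibitem[ND26]{ND26} K.-H. Nguyen-Dang, \emph{Torsion, Betti rank, and small points in semiabelian schemes}, arXiv:2609.14927.

\bibitem[Op26]{Op26} OpenAI, \emph{Two-step monodromy of special quasi-projective varieties}, preprint, 2026, github.com/openai/math.

\bibitem[Pi90]{Pi90} R.~Pink, \emph{Arithmetical compactification of mixed Shimura varieties}, Bonner Math. Schriften 209, 1990.

\bibitem[Pi05]{Pi05} R.~Pink, \emph{A combination of the conjectures of Mordell--Lang and Andr\'e--Oort}, in Geometric methods in algebra and number theory, Progr. Math. 235, Birkh\"auser, 2005.

\bibitem[PR04]{PR04} R.~Pink and D.~Roessler, \emph{On $\psi$-invariant subvarieties of semiabelian varieties and the Manin--Mumford conjecture}, J. Algebraic Geom. \textbf{13} (2004).

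\bibitem[Si83]{Si83} J.~H. Silverman, \emph{Heights and the specialization map for families of abelian varieties}, J. Reine Angew. Math. \textbf{342} (1983).

\bibitem[Ue75]{Ue75} K.~Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Mathematics 439, Springer, 1975.

\end{thebibliography}

\end{document}
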